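# Factorizations and Sharp Continuity of Stable Subspaces for Parabolic-Hyperbolic Problems with Characteristic Boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Métivier and Zumbrun proved that the stable subspace of a parabolic-hyperbolic boundary value problem extends continuously to zero frequency when the boundary is noncharacteristic. We find the exact Hölder exponent of this extension and allow the boundary matrix to be singular, with variable rank. Continuity can then fail only where the characteristic variety contains a line in the normal frequency direction. At those points we give necessary and sufficient conditions, for symmetric systems and for strictly hyperbolic systems.

## 1 Introduction

The spectral stability of a viscous boundary layer is governed by a family of constant coefficient problems on a half line (see [MZ1]):

$$\partial_xU=\mathcal G(p,\zeta)U\quad\text{for }x>0,\qquad \Gamma(p,\zeta)U(0)=0. \tag{1.1}$$

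Here $p$ is a parameter and $\zeta=(\tau,\eta,\gamma)$, where $\gamma+i\tau$ is dual to time and $\eta$ to the tangential variables. For $\zeta\ne0$ and $\gamma\ge0$, let $\mathbb E_-(p,\zeta)$ be the stable subspace of $\mathcal G$. Stability is expressed by a lower bound for the Evans function

$$D(p,\zeta)=\big|\det\big(\mathbb E_-(p,\zeta),\ker\Gamma(p,\zeta)\big)\big|, \tag{1.2}$$

computed in orthonormal bases. To check this bound at low frequencies, one needs the behavior of $\mathbb E_-(p,\rho\zeta)$ as $\rho\to0$.

Métivier and Zumbrun [MZ2] showed that $\mathbb E_-(p,\rho\zeta)$ extends continuously to $\rho=0$, $\gamma\ge0$. They assume that the first order part has constant multiplicities and that the coefficient $A_d$ of its normal derivative is invertible. Their theorem gives no rate of convergence. The hypothesis on $A_d$ excludes impermeable walls, sonic boundaries, and transitions from inflow to outflow.

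Both questions are governed by one polynomial. Let $\lambda_1,\dots,\lambda_n$ be the distinct eigenvalues of the first order symbol, let $\xi$ be the normal frequency, and put

$$\chi(\xi)=\prod_{j=1}^n\big(\gamma+i\tau+i\lambda_j(p,\eta,\xi)\big). \tag{1.3}$$

We call $(p,\zeta)$ *regular* if $\chi\not\equiv0$, and *singular* otherwise. A point is regular whenever $\gamma>0$ or $\det A_d(p)\ne0$. At a regular point we set

$$\nu=\max\big\{\,n+1-\deg\chi,\ \text{the multiplicities of the real roots of }\chi\,\big\}. \tag{1.4}$$

**Theorem 1.1.** *Let Assumption 3.1 hold. It places no condition on $\det A_d$.*

*i) Near a regular point, $\mathbb E_-(p,\rho\zeta)$ extends to $\rho=0$, $\gamma\ge0$ as a Hölder function of $(p,\zeta,\rho)$ with exponent $1/\nu$. If $\nu=1$ the extension is smooth. At every point where $\nu\ge2$ the exponent is optimal.*

*ii) At a singular point of a symmetric system, $\mathbb E_-(p,\rho\zeta)$ has a limit if and only if its restriction to $\{\rho=0,\ \gamma>0\}$ has one. For a strictly hyperbolic system, the criterion is the same condition together with the equality of the left and right Kronecker indices of the symbol.*

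In the setting of [MZ2], part i) improves the remainder $o(1)$ in the low frequency expansion of $D$ to $O(\rho^{1/n})$. For gas dynamics with a symmetric, fully parabolic viscosity, we obtain Hölder continuity at all states and frequencies (Remark 3.7). Each condition in ii) can fail (Remark 3.8). Thus the hypothesis on $A_d$ cannot simply be deleted from the theorem of [MZ2].

Continuity was first proved, under further hypotheses, in [ZS], [Z], [Rou]. Fractional powers of $\rho$ already occur in the expansions at glancing points in [Z]. The inviscid case goes back to Kreiss [Kr], and to [Mé] for constant multiplicities. The closest later work is that of Guès, Métivier, Williams and Zumbrun [GMWZ]. It treats partial viscosities and certain variable multiplicities, and shows that crossing modes can destroy continuity. Its continuity results are qualitative and assume $\det A_d\neq0$. Characteristic boundaries are studied in [MO] for hyperbolic systems, in [Gu] by energy methods, and in [BS] in one dimension. For related perturbation results on Lagrangian invariant subspaces, see [MMRR].

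We keep the constant multiplicities and the full parabolicity of [MZ2]. Within this framework, the one case for which we give no criterion is a singular point of a nonsymmetric system with a multiple eigenvalue. Remark 3.8 shows that the answer there depends on the viscosity.

The proof in [MZ2] uses symmetrizers. Ours uses the classical correspondence between invariant subspaces and divisors of matrix polynomials [GLR], and a uniform bound for Wiener–Hopf factors. We begin with this bound.

## 2 Factorizations

Let $\mathbb T$ be the unit circle. An integral written without domain denotes the mean over $\mathbb T$. A rational matrix function is a *plus function* if it has no pole in $|z|\le1$, and a *minus function* if it has no pole in $1\le|z|\le\infty$. It is a plus or minus *unit* if its inverse is of the same kind. Let $\mathbf P$ be the orthogonal projector of $L^2(\mathbb T)$ onto the Hardy space $H^2$, and let $T_Mf=\mathbf P(Mf)$ for $f\in H^2$. We write $\operatorname{Re}M=\frac12(M+M^*)$.

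We use the following classical theorem [CG]. A rational matrix which is finite and invertible on $\mathbb T$ can be written $M_-\operatorname{diag}(z^{k_j})M_+$, with a minus unit $M_-$ and a plus unit $M_+$. Moreover, $T_M$ is invertible exactly when all $k_j$ vanish, and then $T_M^{-1}=M_+^{-1}\mathbf PM_-^{-1}$.

**Lemma 2.1.** *Let $M$ be an $m\times m$ matrix with rational entries of degree at most $d_0$, such that $\operatorname{Re}M\ge c_0>0$ and $|M|\le C_0$ on $\mathbb T$. Then $M=M_-M_+$ with $M_-(1)=I$. The units $M_\pm$ and their inverses are bounded, on their respective sides of $\mathbb T$, by a constant depending only on $m,d_0,c_0,C_0$.*

*Proof.* We start with an inequality of Boyd and Doyle [BD]. If $f=\sum f_kz^k$ is a scalar rational function of degree $d_1$, bounded on $\mathbb T$, then

$$\sum_{k\ge1}|f_k|\le2d_1\|f\|_{L^\infty(\mathbb T)}. \tag{2.1}$$

Indeed, the Hankel matrix $(f_{i+j+1})_{i,j\ge0}$ has rank at most $d_1$ and norm at most $\|f\|_\infty$. Its trace norm bounds the $\ell^1$ norms of its diagonal and of its first superdiagonal.

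The operator $T_M$ is coercive, so $M=M_-M_+$, and we normalize $M_-(1)=I$. The poles of $M_+=M_-^{-1}M$ and $M_-=MM_+^{-1}$ are poles of $M$, with no higher order. Hence the factors and their inverses have bounded degree.

Put $M_\star(z)=M_-(1/\bar z)^*$. For a unit vector $v$, consider the plus function $g=(M_+M_\star^{-1}v,v)$. On $\mathbb T$ we have $g=(My,y)$ with $y=M_\star^{-1}v$. Therefore

$$c_0|y|^2\le\operatorname{Re}g\le|g|\le C_0|y|^2. \tag{2.2}$$

In particular $\log g$ is holomorphic on the closed disc. On $\mathbb T$, the function $u=g/\bar g$ is rational of bounded degree, and

$$\log g-\overline{\log g}=\int_0^1\frac{u-1}{1+t(u-1)}\,dt,\qquad |1+t(u-1)|\ge c_0/C_0 .$$

Apply (2.1) to the integrand. This bounds the sum of the moduli of the nonconstant Taylor coefficients of $\log g$. Thus $|g(z)|\asymp|g(1)|$ on $\mathbb T$, and (2.2) gives $|M_\star^{-1}(z)v|\asymp1$. So $M_-^{\pm1}$, and then $M_+^{\pm1}$, are bounded on $\mathbb T$. The maximum principle finishes the proof. $\square$

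**Lemma 2.2.** *Suppose $\operatorname{Re}R\ge c_0>0$ and $|R|\le C_0$, and let $\mu=C_0^2/c_0$. The matrices $(w+R)/(w+\mu)$, for $w\in\mathbb C$ with $\operatorname{Re}w\ge0$, are uniformly bounded and have uniformly positive real part.*

*Proof.* We have $|w+\mu|\asymp|w|+1$ and

$$\operatorname{Re}\big((\bar w+\mu)(w+R)\big)\ge|w|^2-C_0|w|+C_0^2\ge\tfrac12(|w|^2+C_0^2).\qquad\square$$

**Lemma 2.3.** *Let $k\ge2$.*

*i) If $q$ is a monic polynomial of degree $k$ and $|q|\ge\delta>0$ on $\mathbb R$ or on $\mathbb T$, then the integral of $1/|q|$ over that set is at most $C_k\delta^{1/k-1}$.*

*ii) If $|\nabla f|\le C\rho^{1/k-1}$ on a box whose last coordinate is $\rho\in\,]0,\rho_0[$, then $f$ is locally Hölder with exponent $1/k$ up to $\rho=0$.*

*Proof.* The set $\{|q|\le t\}$ lies within distance $t^{1/k}$ of the roots, so it has length at most $C_kt^{1/k}$. Integration against $t^{-2}dt$ over $t\ge\delta$ gives i). Part ii) is the usual argument of Hardy and Littlewood: given two points at distance $h$, increase $\rho$ by $h$ at both, and integrate $\nabla f$ along the three resulting segments. $\square$

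## 3 The main results

We consider the $N\times N$ system

$$\partial_tu+\sum_{j=1}^dA_j(p)\partial_ju-\sum_{j,k=1}^dB_{jk}(p)\partial_j\partial_ku=0 \tag{3.1}$$

on the half space $x=x_d>0$. For $\omega=(\eta,\xi)\in\mathbb R^{d-1}\times\mathbb R$, let $A(p,\omega)=\sum\omega_jA_j$ and $B(p,\omega)=\sum\omega_j\omega_kB_{jk}$. We often omit $p$.

**Assumption 3.1.**

(H0) *The coefficients are real and $C^\infty$ for $p$ in an open subset of a Euclidean space.*

(H1) *For $\omega\ne0$, $A(p,\omega)$ is diagonalizable, with real eigenvalues $\lambda_1<\dots<\lambda_n$ of locally constant multiplicities.*

(H2) *For some $c>0$, the spectrum of $iA(p,\omega)+B(p,\omega)$ has real part at least $c|\omega|^2$.*

These are the hypotheses of [MZ2] without their (H3), which is $\det A_d\ne0$. We call the system *symmetric* if, after a linear change of unknowns smooth in $p$, the $A_j$ are symmetric and $\operatorname{Re}B(p,\omega)>0$ for $\omega\neq0$.

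Let $\pi_j$ be the eigenprojector of $\lambda_j$. Both are smooth in $p$ and analytic in $\omega\ne0$. The product $\prod(\tau+\lambda_j(\omega))$ is the square-free part of $\det(\tau+A(\omega))$, so it is a homogeneous polynomial of degree $n$. By interpolation, its coefficients are smooth in $p$. In particular $\chi$ is a polynomial of degree at most $n$.

Throughout, $\theta=(p,\zeta,\rho)$ with $\zeta\ne0$, $\gamma\ge0$ and $\rho\ge0$. The rescaled symbol is

$$L(\theta,\xi)=\gamma+i\tau+iA(\eta,\xi)+\rho B(\eta,\xi)=:L_0+i\xi L_1+\rho\xi^2B_{dd}, \tag{3.2}$$

where $L_1=A_d+O(\rho)$. At the frequency $\rho\zeta$, the vector $U=(u,\partial_xu)$ satisfies the equation in (1.1) with

$$\mathcal G(p,\rho\zeta)=\begin{pmatrix}0&I\\ \rho B_{dd}^{-1}L_0&B_{dd}^{-1}L_1\end{pmatrix}. \tag{3.3}$$

**Lemma 3.2.** *i) For $\omega\ne0$, the spectra of $B(\omega)$, and of $\pi_jB(\omega)\pi_j$ on $\operatorname{ran}\pi_j$, have real part at least $c|\omega|^2$.*

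*ii) The only possible imaginary eigenvalue of $B_{dd}^{-1}A_d$ is $0$, and it is semisimple.*

*iii) For $\rho>0$, $\mathcal G(p,\rho\zeta)$ has no imaginary eigenvalue, and $\mathbb E(\theta):=\mathbb E_-(p,\rho\zeta)$ has dimension $N$.*

*Proof.* For i), apply (H2) at $t\omega$ and let $t\to\infty$ or $t\to0$.

If $A_dv=i\xi B_{dd}v$ with $\xi\ne0$ real, then $(i\xi A_d+\xi^2B_{dd})v=0$, so $v=0$ by (H2). If $A_dv=0$ and $A_dv'=B_{dd}v$, apply the eigenprojector onto $\ker A_d$. Part i) gives $v=0$. This proves ii).

The first claim in iii) follows from (H2). The dimension is therefore independent of $\zeta$. For $\tau=0$, $\eta=0$, $\rho=1$ and large $\gamma$, the eigenvalues are asymptotic to $\pm(\gamma/b)^{1/2}$, with $b$ in the spectrum of $B_{dd}$. $\square$

For $\gamma>0$, let $\mathbb E^{hyp}(p,\zeta)$ be the space of values $u(0)$ of the exponentially decaying solutions of $A_d\partial_xu+(\gamma+i\tau+iA(\eta,0))u=0$. Let $\mathbb E^{par}(p)$ be the spectral subspace of $\mathcal G(p,0)$ for the open left half plane. Define

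$$\mathbb E^0(p,\zeta)=\Big(\big(\mathbb E^{hyp}(p,\zeta)\oplus\ker A_d(p)\big)\times\{0\}\Big)\oplus\mathbb E^{par}(p),\qquad\gamma>0. \tag{3.4}$$

Fix $\underline\theta=(\underline p,\underline\zeta,0)$. Underlined quantities are evaluated at this point.

**Theorem 3.3.** *Suppose that $(\underline p,\underline\zeta)$ is regular, and let $\nu$ be given by (1.4). Near $\underline\theta$, the bundle $\mathbb E$ extends to $\rho=0$ and satisfies*

$$\operatorname{dist}\big(\mathbb E(\theta),\mathbb E(\theta')\big)\le C|\theta-\theta'|^{1/\nu}. \tag{3.5}$$

*The extension is $C^\infty$ if $\nu=1$. If $\nu\ge2$, there is $c>0$ such that, for small $\rho$,*

$$\operatorname{dist}\big(\mathbb E(\underline p,\underline\zeta,\rho),\mathbb E(\underline\theta)\big)\ge c\rho^{1/\nu}. \tag{3.6}$$

*For $\gamma>0$ one has $\mathbb E(p,\zeta,0)=\mathbb E^0(p,\zeta)$.*

Suppose now that $(\underline p,\underline\zeta)$ is singular. Then $\underline\gamma=0$. Also $\underline\eta\ne0$, since otherwise $\chi(0)\ne0$. By analyticity, one eigenvalue $\lambda=\lambda_j$ satisfies

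$$\underline\tau+\lambda(\underline p,\underline\eta,\xi)=0\quad\text{for all }\xi\in\mathbb R. \tag{3.7}$$

Let $m$ be its multiplicity. Letting $\xi\to\pm\infty$ gives $\lambda(\underline p,0,\pm1)=0$. Since $\lambda_j(p,-\omega)=-\lambda_{n+1-j}(p,\omega)$, it follows that $\lambda$ is the middle eigenvalue and is odd in $\omega$. Here $d\ge2$, so $\mathbb R^d\setminus\{0\}$ is connected. Hence $\underline A_d$ has a kernel of dimension $m$ and $(N-m)/2$ eigenvalues of each sign.

When $m=1$, let $k_r$ and $k_l$ be the least degrees of nonzero polynomial right and left null vectors of $\underline\tau+A(\underline p,\underline\eta,\xi)$. These are its Kronecker indices.

**Theorem 3.4.** *Suppose that $(\underline p,\underline\zeta)$ is singular.*

*i) If $m=1$ and $k_r\ne k_l$, then $\mathbb E$ has no limit at $\underline\theta$.*

*ii) Suppose that the system is symmetric, or that $m=1$ and $k_r=k_l$. Then $\mathbb E$ has a limit at $\underline\theta$ if and only if $\mathbb E^0(p,\zeta)$ has a limit as $(p,\zeta)\to(\underline p,\underline\zeta)$ with $\gamma>0$.*

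*iii) In the situation of ii), suppose that the rank of $\underline\tau+A(\underline p,\underline\eta,\xi)$ is the same for all $\xi\in\mathbb C$. Then $\mathbb E$ extends to a Hölder function with exponent $1/(n+1)$ near $\underline\theta$. If $\lambda$ is linear in $\omega$ for all $p$, one can take the exponent $1/2$.*

**Remark 3.5.** Let $\Gamma$ be smooth and of rank $N$ up to $\zeta=0$. On a compact set of regular points where $\nu\le\nu_0$, Theorem 3.3 gives uniformly

$$D(p,\rho\zeta)=\big|\det\big(\mathbb E(p,\zeta,0),\ker\Gamma(p,0)\big)\big|+O(\rho^{1/\nu_0}).$$

Thus $D$ is bounded below near a regular point exactly when the two limiting spaces are transversal.

**Remark 3.6.** One always has $\nu\le n+1\le N+1$, and $\nu\le n$ if $\det A_d\ne0$. Both bounds are attained for every $N$, with $d=2$ and $B=|\omega|^2I$.

Put $t_j=j\eta$ for odd $j$ and $t_j=j\xi$ for even $j$. Let $A$ have the entries $A_{j,j+1}=A_{j+1,j}=t_j$ for $j<N$, the entry $A_{N,N}=t_N$, and zeros elsewhere. For $\eta\xi\ne0$ it is a Jacobi matrix, so its eigenvalues are simple. On the two axes they are simple by inspection. Moreover $\det A=c\eta^N$ with $c\ne0$. Hence $\nu=N+1$ at $\zeta=(0,1,0)$. Exchanging $\eta$ and $\xi$ gives a noncharacteristic example with $\nu=N$.

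**Remark 3.7.** Consider the symmetrized Euler equations in dimension $d\ge2$, with velocity $v=(v',v_d)$, sound speed $c$, and any viscosity with $\operatorname{Re}B>0$. With $\tilde\tau=\tau-i\gamma+v'\cdot\eta$, the polynomial $\chi$ is a constant multiple of

$$(\tilde\tau+v_d\xi)\big((\tilde\tau+v_d\xi)^2-c^2|\eta|^2-c^2\xi^2\big).$$

The singular points are given by $v_d=\tilde\tau=0$. There $\lambda=v\cdot\omega$, and the symbol has rank $2$ for all complex $\xi$. So Theorem 3.4 iii) applies. The bundle is therefore locally Hölder with exponent $1/2$ everywhere, except at the sonic points $|v_d|=c$, $\tilde\tau=0$. At those points the exact exponent is $1/3$.

**Remark 3.8.** In each of the following examples, $d=2$ and $\mathbb E$ has no limit at $\underline\zeta=(0,1,0)$. In the first two,

$$A=\begin{pmatrix}\xi&\eta&0\\ \eta&-\xi&a\eta\\0&a'\eta&0\end{pmatrix},\qquad B=|\omega|^2I .$$

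1. Let $a=a'=p$ be near $\underline p=0$. The system is symmetric and strictly hyperbolic. Take $\zeta=(0,1,p^2/t)$ with $t>0$, eliminate $u_3$ from the inviscid equation, and let $p\to0$. The equation for $(u_1,u_2)$ has the limiting matrix $\left(\begin{smallmatrix}0&-i\\ i&t\end{smallmatrix}\right)$, whose stable line depends on $t$. By (3.4), $\mathbb E^0$ has no limit.

2. Let $a=1$ and $a'=0$. For $\gamma>0$ the inviscid equation gives $u_3=0$. The remaining system is elliptic at $\underline\zeta$, so $\mathbb E^0$ has a limit. But the right and left null vectors are $(1,-\xi,-1-\xi^2)$ and $(0,0,1)$, so $k_r=2$ and $k_l=0$.

3. Let $N=4$, $A=0$ and $B=|\omega|^2I+2\,\mathsf J\otimes(\omega^\perp\omega^T)$, where $\omega^\perp=(-\xi,\eta)$ and $\mathsf J$ is the rotation by $\pi/2$. The second term is nilpotent, so (H2) holds. Let $w=w_0\otimes(1,i)$, where $\mathsf Jw_0=-iw_0\neq0$. Then $B(1,\xi)w=(\xi-i)^2w_0\otimes(-1,i)$. Thus $xe^{-\rho x}w$ is a solution at the frequency $\rho\underline\zeta$, and $(0,w)\in\mathbb E$ for all $\rho>0$. On the other hand, $\mathbb E^0=\mathbb C^4\times\{0\}$ is constant. With the viscosity $|\omega|^2I$ instead, the limit exists.

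## 4 Strategy of the proof

In this section and the next, $(\underline p,\underline\zeta)$ is regular. Fix $\underline s\in\mathbb R$. Call a function of $(\theta,s)$ *admissible* if it is smooth in $\theta$ near $\underline\theta$, with values in the bounded holomorphic functions on a disc about $\underline s$. Two admissible matrices are *equivalent* if they differ by invertible admissible factors on the left and on the right. A *block of order $k\geq1$* is a matrix

$$F(\theta,s)=\ell(p,\zeta,s)I+\rho R(\theta,s), \tag{4.1}$$

where the scalar $\ell$ and the matrix $R$ are admissible, and:

- $\operatorname{Re}\ell\ge0$ for real $s$;
- $\ell(\underline p,\underline\zeta,\cdot)$ vanishes to order exactly $k$ at $\underline s$;
- the spectrum of $R(\underline\theta,\underline s)$ lies in the open right half plane.

We shall see that glancing modes, characteristic modes and fast modes all reduce to such blocks. The main step is the next theorem, stated for $\underline s=0$. A matrix polynomial is *monic* if its leading coefficient is $I$.

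**Theorem 4.1.** *A block of order $k$ can be written $F=EP$. Here $E$ is admissible and invertible, and $P$ is a monic polynomial of degree $k$ in $s$, smooth in $\theta$, with $\underline P=s^kI$. For $\rho>0$,*

$$P=P_-P_+,$$

*where $P_\pm$ are monic and the zeros of $\det P_\pm$ lie in $\{\pm\operatorname{Im}s>0\}$. The degree $b$ of $P_+$ is constant. The coefficients of $P_-$ extend to Hölder functions with exponent $1/k$, smooth if $k=1$, and $\underline P_-=s^{k-b}I$. If $k\ge2$, then $0<b<k$ and*

$$|P_-(\underline p,\underline\zeta,\rho)-\underline P_-|\ge c\rho^{1/k}.$$

*Proof of Theorem 3.3, given Theorem 4.1.*

**a)** When $A_d$ is singular, the small eigenvalues of $\mathcal G$ need not be $O(\rho)$, so we cannot divide the slow block by $\rho$ as in [MZ2]. We use instead

$$\mathcal L(\theta,\xi)=\begin{pmatrix}i\rho\xi&-I\\L_0+i\xi L_1&-i\xi B_{dd}\end{pmatrix},\qquad J=\begin{pmatrix}I&0\\B_{dd}^{-1}L_1&-\rho B_{dd}^{-1}\end{pmatrix}.$$

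These matrices are smooth up to $\rho=0$, and

$$J\mathcal L=i\rho\xi-\mathcal G(p,\rho\zeta),\qquad\det\mathcal L=\pm\det L. \tag{4.2}$$

By regularity there is a real $\xi_0$ such that $\underline L(\xi_0)$ is invertible. Then $\mathcal K=\mathcal L(\theta,\xi_0)^{-1}\partial_\xi\mathcal L$ is smooth near $\underline\theta$, and

$$s\,\mathcal L(\theta,\xi_0-1/s)=\mathcal L(\theta,\xi_0)(s-\mathcal K). \tag{4.3}$$

For $\rho>0$, $\mathbb E(\theta)$ is the spectral subspace of $\mathcal K$ for $\{\operatorname{Im}s>0\}$. The nonreal eigenvalues of $\underline{\mathcal K}$ contribute a smooth summand. It remains to study each real eigenvalue $\underline s$.

In the left side of (4.3), the upper right block is invertible if $s\ne0$, and the lower right block is invertible near $s=0$. Taking a Schur complement shows, in both cases, that $s-\mathcal K$ is equivalent to $\operatorname{diag}(I,Q)$, where

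$$Q=s^2L(\theta,\xi_0-1/s)=s\sum_j\kappa_j\pi_j(\omega(s))+\rho B(\omega(s)).$$

Here $\omega(s)=(s\eta,s\xi_0-1)$ and $\kappa_j=s(\gamma+i\tau)+i\lambda_j(\omega(s))$. We have $\underline\omega(\underline s)\ne0$, because otherwise $\underline Q(\underline s)$ would be a nonzero scalar. At most one $\underline\kappa_j$ vanishes at $\underline s$. By homogeneity,

$$\prod_j\kappa_j=s^n\chi(\xi_0-1/s). \tag{4.4}$$

**b)** Suppose $\underline s\ne0$ and $\underline\kappa_j(\underline s)=0$. Split $Q$ by its spectral projector for the eigenvalues near zero. One part is invertible. The other equals $s\kappa_jI$ when $\rho=0$, so it has the form $s\kappa_jI+\rho R$. By first order perturbation theory, $R(\underline\theta,\underline s)$ represents $\pi_jB\pi_j$. By Lemma 3.2 and (4.4), this is a block whose order is the multiplicity of the root $\xi_0-1/\underline s$ of $\chi$.

**c)** Suppose $\underline s=0$. Write

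$$Q=B(\omega(s))(\rho+sC),\qquad C=B(\omega(s))^{-1}\sum_j\kappa_j\pi_j .$$

The matrix $C$ does not depend on $\rho$, and $\underline C(0)=-i\underline B_{dd}^{-1}\underline A_d$. By Lemma 3.2, $C$ is admissibly similar to $\operatorname{diag}(C_0,C_+,C_-)$. Here $\underline C_0(0)=0$ acts on $\ker\underline A_d$, and the spectrum of $C_\pm$ lies in $\{\pm\operatorname{Im}>0\}$. The matrices

$$\pm iC_\pm^{-1}(\rho+sC_\pm)=\pm isI+\rho(\pm iC_\pm^{-1})$$

are blocks of order one.

If $\ker\underline A_d\ne\{0\}$, let $j$ be the index with $\underline\kappa_j(0)=0$. The admissible matrix

$$\Big(\pi_j+\sum_{j'\ne j}\frac{\kappa_j}{\kappa_{j'}}\pi_{j'}\Big)B(\omega(s))$$

has product $\kappa_jI$ with $C$ in either order. It therefore commutes with $C$ and is block diagonal in the same splitting. Its first block $R$ equals $\pi_jB_{dd}\pi_j$ at $(\underline\theta,0)$, and

$$R(\rho+sC_0)=s\kappa_jI+\rho R .$$

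By (4.4), this is a block of order $n+1-\deg\chi$. Thus the largest order found in b) and c) is $\nu$.

**d)** Translate $\underline s$ to $0$. By Theorem 4.1, on a small disc $\Delta$ we have

$$s-\mathcal K=T_1\operatorname{diag}(I,P^1,\dots,P^r)T_2^{-1},$$

with $T_1,T_2$ admissible and invertible, and $P^j$ monic of degree $k_j$. For vector polynomials $h^j$ of degree less than $k_j$, put

$$v_h=T_2\big(0,(P^1)^{-1}h^1,\dots,(P^r)^{-1}h^r\big),\qquad\Theta h=\frac1{2\pi i}\oint_{\partial\Delta}v_h\,ds .$$

The map $\Theta$ is smooth in $\theta$. Since $(s-\mathcal K)v_h$ is holomorphic, $\Theta h$ belongs to the spectral subspace of $\mathcal K$ for $\Delta$, and $\oint s^lv_h\,ds=\mathcal K^l\oint v_h\,ds$ for all $l\geq0$. Hence $v_h-(s-\mathcal K)^{-1}\Theta h$ is holomorphic in $\Delta$.

If $\Theta h=0$, each $(P^j)^{-1}h^j$ is entire and vanishes at infinity, so $h=0$. Counting zeros of determinants shows that $\Theta$ is an isomorphism onto the spectral subspace.

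For $\rho>0$, we have $\Theta h\in\mathbb E$ exactly when $v_h$ has no pole in the lower half plane. This means that

$$h^j=P^j_-\tilde h^j,\qquad\deg\tilde h^j<b_j, \tag{4.5}$$

for some polynomials $\tilde h^j$. The estimate (3.5), and smoothness when $\nu=1$, now follow from Theorem 4.1.

For (3.6), take a block of order $\nu$ and a constant $\tilde h^j$ in (4.5). The distance from $P_-^j\tilde h^j$ to the limiting space is $|(P^j_--\underline P^j_-)\tilde h^j|$. The smooth changes of basis contribute only $O(\rho)$, so (3.6) follows.

**e)** Let $\underline\gamma>0$. The only real eigenvalue of $\underline{\mathcal K}$ is $0$. The eigenvalues in the upper half plane give the decaying solutions of $\underline{\mathcal L}(-i\partial_x)U=0$, hence the space $\mathbb E^{hyp}\times\{0\}$.

The block coming from $C_0$ has order $2$, so it has $b=1$. The zeros of $\det(\rho+sC_\pm)$ lie in $\{\pm\operatorname{Im}s>0\}$, so $b=1$ for $C_+$ and $b=0$ for $C_-$. At $\underline\theta$, the functions $v_h$ given by (4.5) therefore have at most a simple pole. Their residues are the vectors $(u,B_{dd}^{-1}A_du)$ of $\ker\underline{\mathcal K}$, with $u$ in the sum of the spaces of $C_0$ and $C_+$. These vectors form $(\ker A_d\times\{0\})\oplus\mathbb E^{par}$. This proves that $\mathbb E(\underline\theta)=\mathbb E^0(\underline p,\underline\zeta)$. $\square$

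## 5 Proof of Theorem 4.1

**a)** Write $\underline\ell=\underline e(s)s^k$ and $a=\underline e(0)\ne0$. The differential of $(E,P)\mapsto EP$ at $(\underline eI,s^kI)$ is

$$(\dot E,\dot P)\mapsto s^k\dot E+\underline e\dot P,\qquad\deg\dot P<k.$$

It is an isomorphism onto the bounded holomorphic matrices on a small disc. The implicit function theorem gives $F=EP$.

By uniqueness, $E$ and $P$ are scalar when $\rho=0$. Thus $\ell=eP_0$ and $P=P_0I+\rho P_1$, with $e,P_0$ scalar and $P_1$ smooth. Differentiating in $\rho$ at $(\underline\theta,0)$ gives

$$aP_1(\underline\theta,0)=R_0:=R(\underline\theta,0).$$

By Lyapunov's theorem we may choose the inner product so that $\operatorname{Re}R_0>0$.

**b)** Let $\mu$ be given by Lemma 2.2 for $R_0$, and put $q=P_0+\rho\mu/a$. As $(\theta,s)\to(\underline\theta,0)$,

$$eP=\ell I+\rho\big(R_0+o(1)\big),\qquad eq=\ell+\rho\big(\mu+o(1)\big).$$

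Apply Lemma 2.2 with $w=\ell/\rho$. There is $r>0$ such that, for real $|s|\le r$ and $\theta$ near $\underline\theta$ with $\rho>0$, the matrix $M=P/q$ is uniformly bounded with uniformly positive real part. On this interval $|q|\ge c\rho$. For $|s|\ge r$ we have $|q|\asymp|s|^k$, and $M\to I$ uniformly as $\theta\to\underline\theta$.

We may therefore apply Lemma 2.1 in the variable $z=(s+i)/(s-i)$. It gives $M=M_-M_+$, with $M_\pm=I$ at $s=\infty$. The matrices $M_+^{\pm1}$ are holomorphic and uniformly bounded in the lower half plane, and $M_-^{\pm1}$ in the upper half plane.

Write $q=q_-q_+$, with $q_\pm$ monic and having its roots in $\{\pm\operatorname{Im}s>0\}$. The degree $b$ of $q_+$ is constant by connectedness. Set $P_\pm=q_\pm M_\pm$, so that $P=P_-P_+$. The function $P_+=P_-^{-1}P$ has no pole in either closed half plane, so it is a monic polynomial of degree $b$. The same argument applies to $P_-$. On the real line,

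$$|P_-|\le C|q_-|,\qquad|P_-^{-1}|\,|P_+^{-1}|\le C/|q| . \tag{5.1}$$

The first bound shows that the coefficients of $P_-$ are bounded. Since $q_-\to s^{k-b}$, it also shows that $P_-\to s^{k-b}I$ as $\theta\to\underline\theta$. If $k=1$, then $P_-$ equals $I$ or $P$, and the proof is complete.

**c)** Let $k\ge2$. The linearization of $P=P_-P_+$ is

$$P_-^{-1}\dot P_-+\dot P_+P_+^{-1}=P_-^{-1}\dot PP_+^{-1}.$$

The two terms on the left vanish at infinity. They are holomorphic in the upper and in the lower half plane, respectively. By Liouville's theorem the linearization is injective, hence bijective. Liouville's theorem also shows that the factorization is unique. So $P_\pm$ are smooth for $\rho>0$.

Let the dot now denote a derivative in $\theta$. For $\operatorname{Im}w>0$, Cauchy's formula gives

$$\dot P_-(w)=\frac{P_-(w)}{2\pi i}\int_{\mathbb R}P_-^{-1}\dot PP_+^{-1}\,\frac{ds}{s-w}.$$

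Take $w=i,2i,\dots,ki$. Since $\deg\dot P<k$, (5.1) and Lemma 2.3 i) imply

$$|\dot P_-|\le C+C\int_{-r}^r\frac{ds}{|q|}\le C\rho^{1/k-1}.$$

Lemma 2.3 ii) gives the Hölder estimate.

**d)** At $\theta=(\underline p,\underline\zeta,\rho)$, we have $\rho^{-1}P(\rho^{1/k}y)\to y^kI+R_0/a$ as $\rho\to0$. For real $y$, $\operatorname{Re}(ay^k)\ge0$. Hence the determinant of the limit has no real zero. Its zeros add up to $0$ because $k\ge2$, so there are zeros in both half planes.

Thus $0<b<k$, and the sum of the zeros of $\det P_-$ has imaginary part at most $-c\rho^{1/k}$. This sum is minus the trace of the coefficient of $s^{k-b-1}$ in $P_-$. The lower bound follows. $\square$

## 6 Proof of Theorem 3.4

At a singular point the matrix $\mathcal K$ no longer exists. In steps a) to d) we reduce the problem to a Toeplitz equation with an $m\times m$ symbol. These steps use only Assumption 3.1.

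**a)** We first remove the fast modes. Let $\Pi(\theta)$ be the spectral projector of $\mathcal G(p,\rho\zeta)$ for the eigenvalues close to the nonzero eigenvalues of $\mathcal G(\underline p,0)$. Then $\mathbb E=\mathbb E^\flat\oplus\mathbb E^\sharp$, with $\mathbb E^\flat\subset\ker\Pi$ and $\mathbb E^\sharp\subset\operatorname{ran}\Pi$. By Lemma 3.2, $\mathbb E^\sharp$ is smooth up to $\rho=0$.

By (4.2), the projector

$$\Pi'=J^{-1}\Pi J=-\mathcal L(\theta,0)(\mathcal G^{-1}\Pi)J$$

is also smooth up to $\rho=0$, and $\Pi'\mathcal L=\mathcal L\Pi$. Put

$$z=\frac{\xi+i}{\xi-i},\qquad\mathcal P(\theta,z)=(1-z)\mathcal L(\theta,\xi):\ \ker\Pi\to\ker\Pi'.$$

In smooth frames, $\mathcal P$ is a square pencil, that is, a square matrix affine in $z$. For $\rho>0$ it is invertible on $\mathbb T$.

A pencil which is invertible on $\mathbb T$ takes, in suitable bases, the form $\operatorname{diag}(I-zK_1,z-K_2)$, with spectral radii less than one. Call the two summands of its domain the *outer* and *inner* spaces. This form shows that the outer space is

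$$\{\hat U(0):\ \hat U\in H^2,\ \mathcal P\hat U\text{ is constant}\}. \tag{6.1}$$

The inner space is the range of $\oint_{\mathbb T}\mathcal P^{-1}dz$. It is also the set of values at $\infty$ of the minus functions $\hat U$ with $z^{-1}\mathcal P\hat U$ constant. For our pencil, $\mathbb E^\flat$ is the outer space.

For finite $\xi$ we have $\ker\underline{\mathcal L}(\xi)=\ker\underline L(\xi)\times\{0\}\subset\ker\underline\Pi$. Moreover,

$$\ker\partial_\xi\underline{\mathcal L}=\{(u,\underline B_{dd}^{-1}\underline A_du):u\in\mathbb C^N\}=(\ker\underline A_d\times\{0\})\oplus\operatorname{ran}\underline\Pi. \tag{6.2}$$

So $\underline{\mathcal P}$ has corank $m$ at every point of $\mathbb T$.

**b)** By Kronecker's theorem [Ga, Ch. XII], $\underline{\mathcal P}$ is, in suitable bases, the direct sum of:

- $m$ wide blocks $(u_0,\dots,u_k)\mapsto(u_j-zu_{j-1})_{1\le j\le k}$, with various $k\ge0$;
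- $m$ tall blocks, which are transposes of blocks of this type;
- a regular part, whose eigenvalues are the points where the corank exceeds $m$.

Let $X:V\to W$ collect the wide blocks and the regular blocks with $1<|z|\le\infty$. Let $Y:V'\to W'$ collect the others. We can add $m$ constant rows $X^0$ and $m$ columns $zY^0$, with $Y^0$ constant, so that

$$\tilde X=\begin{pmatrix}X\\X^0\end{pmatrix}\ \text{is a plus unit},\qquad z^{-1}\tilde Y=z^{-1}(Y,\ zY^0)\ \text{is a minus unit}.$$

For a wide block one adds the row $u_0$. The tall blocks are treated in the same way in the variable $1/z$.

Suppose $\tilde XS+S'\tilde Y=0$ with constant $S,S'$. Then $S\tilde Y^{-1}=-\tilde X^{-1}S'$ is entire and vanishes at infinity, so $S$ and $S'$ vanish. By dimension, every pencil of the appropriate size has the form $\tilde XS+S'\tilde Y$. Taking a sub-block, every pencil $V'\to W$ has the form $XS+S'Y$. The implicit function theorem therefore gives smooth frames in which

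$$\mathcal P=\begin{pmatrix}X&0\\Z&Y\end{pmatrix},\qquad\underline Z=0. \tag{6.3}$$

From now on $X,Y,Z$ depend on $\theta$, while $X^0,Y^0$ are fixed. Define

$$\tilde X^{-1}=(X^\dagger,\ \mathcal R),\qquad z\tilde Y^{-1}=\begin{pmatrix}Y^\dagger\\ \Lambda\end{pmatrix},\qquad\Sigma=\Lambda Z\mathcal R .$$

Then $X\mathcal R=0$, $\Lambda Y=0$, $Y^\dagger Y=zI$, and

$$X^\dagger X+\mathcal RX^0=I,\qquad z^{-1}YY^\dagger+Y^0\Lambda=I. \tag{6.4}$$

Multiplying (6.3) by $\operatorname{diag}(I,z\tilde Y^{-1})$ on the left and by $\operatorname{diag}(\tilde X^{-1},I)$ on the right gives

$$\det\mathcal P=\pm z^{\dim V'}\det\tilde X\,\det(z^{-1}\tilde Y)\,\det\Sigma. \tag{6.5}$$

Where $\mathcal P$ is invertible on $\mathbb T$, solving $\mathcal PU=(0,Y^0y)$ shows that

$$\Sigma^{-1}=(X^0,\ 0)\,\mathcal P^{-1}\begin{pmatrix}0\\Y^0\end{pmatrix}. \tag{6.6}$$

**c)** We now solve for $\hat U=(\hat u_1,\hat u_2)$ in (6.1). Write $\Xi=\tilde X^{-1}\tilde X(0)=(I-zK)^{-1}$. The first row, with $\hat u_1(0)=v$, is equivalent to

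$$\hat u_1=\Xi v+z\mathcal R\phi,\qquad\phi\in H^2,$$

and then $z\phi=X^0(\hat u_1-v)$. The second row says that $\bar z(Z\hat u_1+Y\hat u_2)$ is orthogonal to $H^2$. This property is preserved by minus units. After multiplication by $z\tilde Y^{-1}$, it becomes

$$T_\Sigma\phi=-\alpha v,\qquad\hat u_2=-\mathbf P(\bar zY^\dagger Z\hat u_1),\qquad\text{where }\alpha=\mathbf P(\bar z\Lambda Z\Xi). \tag{6.7}$$

Let $\beta$ be the part of $Y^\dagger Z\mathcal R$ with nonpositive Fourier indices. If $T_\Sigma$ is invertible, $\mathbb E^\flat$ is the graph of the map $V\to V'$ given by

$$\Phi=\Phi_0+\int\beta\,T_\Sigma^{-1}\alpha,\qquad\Phi_0=-\int\bar zY^\dagger Z\Xi . \tag{6.8}$$

We have $\Xi=I+z\Xi K$. By (6.4), $Y^\dagger=Y^\dagger(\infty)+z^{-1}K'Y^\dagger$, with $K'=-Y^\dagger(\infty)Y(0)$. Comparing Fourier coefficients gives

$$\alpha=\alpha_0(I-zK)^{-1},\qquad\beta=(I-z^{-1}K')^{-1}\beta_0 . \tag{6.9}$$

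The matrices $\Phi_0,\alpha_0,\beta_0$ are smooth in $\theta$ and vanish at $\underline\theta$. Up to constant factors, $\det(I-zK)$ and $\det(I-z^{-1}K')$ are the determinants of the units $\tilde X$ and $z^{-1}\tilde Y$. Hence $|K^j|+|K'^j|\le Cr^j$ for some $r<1$, uniformly near $\underline\theta$.

**d)** We next describe $\Sigma$ on $\mathbb T$. Regard the columns of $\underline{\mathcal R}$ as vectors of $\mathbb C^{2N}$. Extend the rows of $\underline\Lambda$ by zero on $W\oplus\operatorname{ran}\underline\Pi'$. They are right and left null vectors of $\underline{\mathcal L}$, so

$$\underline{\mathcal R}=\begin{pmatrix}\mathsf r\\0\end{pmatrix},\qquad\underline\Lambda=\big((1+z^{-1})\,\mathsf l\,\underline B_{dd},\ (1-z^{-1})\,\mathsf l\big).$$

Here $\underline L\mathsf r=0$ and $\mathsf l\underline L=0$. The plus function $\mathsf r$ has rank $m$ on $|z|\le1$, and the minus function $\mathsf l$ has rank $m$ on $1\le|z|\le\infty$. In a first derivative at $\underline\theta$, the null vectors annihilate the terms coming from the frames. Therefore

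$$\dot\Sigma=(1-z)\underline\Lambda\dot{\mathcal L}\underline{\mathcal R}=|1-z|^2\,\mathsf l\dot L\mathsf r. \tag{6.10}$$

Put

$$\kappa=\gamma+i\tau+i\lambda(p,\eta,\xi),\qquad\ell=|1-z|^2\kappa,\qquad\epsilon=\rho+\sup_{\mathbb T}|\ell|.$$

Note that $|1-z|^2=4/(1+\xi^2)$, $\operatorname{Re}\ell\ge0$ and $\gamma\le\epsilon$. We claim that, uniformly on $\mathbb T$ as $\theta\to\underline\theta$,

$$\Sigma=\ell\,\mathsf l\mathsf r+\rho|1-z|^2\,\mathsf l\underline B\mathsf r+o(|\ell|+\rho), \tag{6.11}$$

where $\underline B=B(\underline p,\underline\eta,\xi)$. For $\rho=0$ and $\gamma>0$,

$$\mathcal L^{-1}=\begin{pmatrix}-i\xi L^{-1}B_{dd}&L^{-1}\\-I&0\end{pmatrix}.$$

The functions $\kappa L^{-1}$, $(1-\bar z)\xi$ and $(1-\bar z)\kappa$ extend continuously to $\gamma\ge0$ and $z\in\mathbb T$. This uses that the other eigenvalues are separated from $\lambda$ and, at $z=1$, that $\lambda$ is odd. By (6.6), $\ell\Sigma^{-1}$ extends to a continuous function $\mathcal N(p,\zeta,z)$, and $\Sigma\mathcal N=\ell I$ for $\rho=0$.

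Divide this identity by $\gamma$ at $(\underline p,\underline\tau,\underline\eta)$ and let $\gamma\to0$. By (6.10), $\mathsf l\mathsf r\,\underline{\mathcal N}=I$. Thus $\mathsf l\mathsf r$ is invertible on $\mathbb T$, and $\Sigma=\ell\mathcal N^{-1}$ for $\rho=0$. Taylor's formula in $\rho$ and (6.10) now give (6.11).

When $m=1$, let $\mathsf r_0,\mathsf l_0$ be real polynomial null vectors of least degree. They have no complex zeros. Up to scalar plus and minus units, $\mathsf r=(\xi-i)^{-k_r}\mathsf r_0$ and $\mathsf l=(\xi+i)^{-k_l}\mathsf l_0$. Since $\mathsf l_0\mathsf r_0$ is real and does not vanish on $\mathbb R$, the winding number of $\mathsf l\mathsf r$ satisfies

$$|\operatorname{wind}(\mathsf l\mathsf r)|=\tfrac12|k_r-k_l|. \tag{6.12}$$

**e)** In steps e) to h) we assume the hypothesis of ii). Then there is a factorization into units $\mathsf l\mathsf r=G_-G_+$ such that

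$$H=|1-z|^2G_-^{-1}\mathsf l\underline B\mathsf rG_+^{-1}\quad\text{satisfies}\quad\operatorname{Re}H\ge c>0\ \text{ on }\mathbb T. \tag{6.13}$$

For $m=1$ and $k_r=k_l$, this follows from (6.12) and Lemma 3.2. In the symmetric case, $\mathsf l(z)$ and $\mathsf r(1/\bar z)^*$ have the same row space and full rank. So $\mathsf l=\mathsf c\,\mathsf r^*$ on $\mathbb T$, with a minus unit $\mathsf c$. The matrix Fejér–Riesz theorem gives $\mathsf r^*\mathsf r=G_+^*G_+$, with a plus unit $G_+$. Taking $G_-=\mathsf cG_+^*$ on $\mathbb T$, we obtain (6.13) from $\operatorname{Re}B>0$.

The function $\ell$ need not be rational, so we approximate it. Let $g=\partial_\gamma\chi$, evaluated at $\underline\theta$. This polynomial is the product of the $n-1$ nonvanishing factors of (1.3), so $|g|\asymp(1+|\xi|)^{n-1}$ on $\mathbb R$. With $\mu$ given by Lemma 2.2 for $H$, set

$$\tilde\ell=|1-z|^2\chi/g=\ell\,(1+o(1)),\qquad\sigma=\tilde\ell+\mu\rho .$$

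These are rational functions of degree at most $n+1$, with a fixed denominator that has no zero on $\mathbb T$. If $\lambda$ is linear, we take $\tilde\ell=\ell$ instead, and the degree is at most $2$. Since $\tilde\ell$ lies in a fixed finite dimensional space and vanishes at $z=1$, (6.11) implies

$$|\Sigma|\le C(\epsilon|1-z|+\rho). \tag{6.14}$$

For $\rho>0$, the function $\sigma=(\ell+\mu\rho)(1+o(1))$ has winding number zero, and $|\sigma|\ge c\rho$. Thus $\sigma=\sigma_0\sigma_-\sigma_+$, where $\sigma_0$ is a constant and $\sigma_\pm$ is a fixed unit times a product of factors $1-az^{\pm1}$ with $|a|<1$. There are at most $n+1$ such factors in all. The logarithm of the modulus of their product has mean zero, so the maximum of this modulus lies between $1$ and $2^{n+1}$. Hence $|\sigma_0|\asymp\epsilon$.

By (6.11) and Lemma 2.2, Lemma 2.1 applies uniformly to $M=\sigma^{-1}G_-^{-1}\Sigma G_+^{-1}$. We obtain

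$$\Sigma=\sigma_0\Sigma_-\Sigma_+,\qquad\Sigma_-=\sigma_-G_-M_-,\qquad\Sigma_+=\sigma_+M_+G_+ .$$

In particular, $T_\Sigma$ is invertible, with inverse $\sigma_0^{-1}\Sigma_+^{-1}\mathbf P\Sigma_-^{-1}$. For each $r'<1$, the matrices $\Sigma_+(z)^{\pm1}$ and $\Sigma_-(1/z)^{\pm1}$ are uniformly bounded on $|z|\le r'$.

Write $\Sigma_\pm^{-1}=\sum_{j\ge0}F_j^\pm z^{\pm j}$. Then (6.8) and (6.9) give

$$\Phi-\Phi_0=\frac1{\sigma_0}\sum_{j\ge0}K'^j\beta_1\alpha_1K^j,\qquad\alpha_1=\sum_{j\ge0}F_j^-\alpha_0K^j,\qquad\beta_1=\sum_{j\ge0}K'^j\beta_0F_j^+ .$$

Cauchy's inequalities with $r'>r$ yield $|\alpha_1|\le C|\alpha_0|$ and $|\beta_1|\le C|\beta_0|$. Therefore

$$|\Phi-\Phi_0|\le C|\alpha_0||\beta_0|/\epsilon . \tag{6.15}$$

When $m=1$, the reverse inequality also holds. Indeed, $\sum F_j^-K^j$ and $\sum F_j^+K'^j$ then have uniformly bounded inverses, so $|\alpha_1|\asymp|\alpha_0|$ and $|\beta_1|\asymp|\beta_0|$. Moreover, $\Psi=\Phi-\Phi_0$ satisfies $\Psi-K'\Psi K=\beta_1\alpha_1/\sigma_0$. Since $\beta_1$ is a column and $\alpha_1$ is a row,

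$$|\Phi-\Phi_0|\asymp|\alpha_0||\beta_0|/\epsilon\qquad(m=1). \tag{6.16}$$

**f)** We prove iii). Under its hypothesis the Kronecker form has no regular part. Completing the blocks at their other ends, we find a minus right inverse $X^\ddagger$ of $z^{-1}X$ and a plus left inverse $Y^\ddagger$ of $Y$. Both are smooth in $\theta$.

Put $h=z^{-1}X^\ddagger X(0)$. Then $X(\Xi-h)=0$ and $(Y^\dagger-zY^\ddagger)Y=0$. The functions $\bar z\Lambda Zh$ and $zY^\ddagger Z\mathcal R$ have mean zero. By (6.4),

$$\alpha_0=\int\bar z\,\Sigma X^0(\Xi-h),\qquad\beta_0=\int(Y^\dagger-zY^\ddagger)Y^0\Sigma .$$

Hence $|\alpha_0|+|\beta_0|\le C\epsilon$.

Now differentiate (6.8) in $\theta$. The Fourier coefficients of $\dot\alpha$ and $\dot\beta$ decay at a uniform geometric rate. The estimates of step e) therefore show that the terms containing $\dot\Phi_0$, $\dot\alpha$ or $\dot\beta$ are bounded. The remaining term is

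$$-\int\beta\,T_\Sigma^{-1}T_{\dot\Sigma}T_\Sigma^{-1}\alpha=-\frac1{\sigma_0^2}\int(I-\bar zK')^{-1}\beta_1\,\Sigma_-^{-1}\dot\Sigma\,\Sigma_+^{-1}\,\alpha_1(I-zK)^{-1}.$$

Its norm is at most $C\int|\sigma_-\sigma_+|^{-1}$. On $\mathbb T$, $|\sigma_-\sigma_+|$ is at least $c\rho$. It is also comparable to the modulus of a monic polynomial of degree $n+1$, or of degree $2$ when $\lambda$ is linear. Lemma 2.3 gives iii).

**g)** We prove ii). The condition is necessary, since by Theorem 3.3 the values of $\mathbb E^0$ are limits of values of $\mathbb E$.

Conversely, assume that $\mathbb E^0$ has a limit. When $(p,\tau,\eta)=(\underline p,\underline\tau,\underline\eta)$ and $0<\rho\le\gamma$, (6.15) gives $\Phi=O(\gamma)$. So the limit of $\mathbb E^0$ is $V\oplus\mathbb E^{par}(\underline p)$.

Let $\theta\to\underline\theta$ along a sequence with $\rho>0$. For each term choose $\theta'$ with the same $(p,\tau,\eta)$, with $\gamma'=\epsilon(\theta)$, and with $0<\rho'<\gamma'$. Take $\rho'$ so small that the distance from $\mathbb E(\theta')$ to $\mathbb E^0(p,\zeta')$ tends to zero. Then

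$$\Phi(\theta')\to0,\qquad\epsilon(\theta')\asymp\gamma'=\epsilon(\theta),\qquad|\theta-\theta'|\le C\epsilon(\theta).$$

We claim that

$$|\alpha_0||\beta_0|=o(\epsilon)\quad\text{along the sequence }\theta'. \tag{6.17}$$

Since $\alpha_0,\beta_0$ are smooth and vanish at $\underline\theta$, the claim implies the same estimate along the sequence $\theta$. Then (6.15) gives $\Phi(\theta)\to0$, which proves ii). For $m=1$, the claim follows from (6.16).

**h)** It remains to prove (6.17) for symmetric systems. We work along the sequence $\theta'$ and drop the primes from $\theta,\gamma,\rho$. We use the slow normal variable, so that $\mathbb E$ consists of the values at $0$ of $U=(u,\rho\partial u)$, for decaying solutions of $L(-i\partial)u=0$.

The quadratic form of $B(\eta,-i\partial)$ is bounded on $H^1(\mathbb R_+)$. Since $\underline\eta\ne0$, it is coercive on $H^1_0(\mathbb R_+)$. Apply coercivity to $u-e^{-x}u(0)$ and integrate the equation by parts. This gives

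$$\gamma\|u\|_{L^2}^2+c\rho\|u\|_{H^1}^2\le C\Big(|(A_du,u)|+|\rho\partial u||u|+\rho|u|^2\Big)\Big|_{x=0}. \tag{6.18}$$

The same estimate holds for decaying solutions of the formally adjoint equation.

By the Kronecker form, $V$ is spanned by null vectors and Jordan chains of $\underline{\mathcal L}$ at points with $\operatorname{Im}\xi>0$. Thus $V=V_0\times\{0\}$, where $V_0$ consists of initial values of decaying solutions of $\underline L(-i\partial)u=0$. The quantity $(\underline A_du,u)$ is constant along these solutions, so $V_0$ is isotropic for $\underline A_d$. By (6.2), $V_0$ contains $\ker\underline A_d$.

Deforming $B$ linearly to $|\omega|^2I$ and using Lemma 3.2 ii), we see that $\dim\mathbb E^{par}(\underline p)=(N-m)/2$. Hence $\dim V_0=\dim\mathbb E^\flat=(N+m)/2$. It follows that $V_0$ is its own orthogonal for the form $\underline A_d$.

*1. Estimate of $\alpha_0$.* Let $v\in V$ be a unit vector. Let $U=(u,\rho\partial u)$ be the solution with initial value $(v,\Phi v)\in\mathbb E^\flat$, and let $\hat U$ be the corresponding function in (6.1). With $G=\mathcal G/(i\rho)$, we have $U(x)=e^{ixG}U(0)$ and

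$$(1-z)\hat U=-(\xi-G)^{-1}(G+i)U(0)=U(0)-(\xi+i)(\xi-G)^{-1}U(0).$$

Arc length on $\mathbb T$ is a constant multiple of $|1-z|^2d\xi$. Plancherel's theorem therefore gives

$$\|\hat U\|_{L^2(\mathbb T)}\le C\|U\|_{H^1},\qquad\|(1-z)\hat U\|_{L^2(\mathbb T)}\le C\big(1+\|U\|_{L^2}\big).$$

The equation gives $\|U\|_{H^1}\le C\|u\|_{H^1}$. By (6.7), $\alpha_0v=-\int\Sigma\phi$. Using (6.14), we conclude that

$$|\alpha_0v|\le C\big(\epsilon+\epsilon\|u\|_{L^2}+\rho\|u\|_{H^1}\big).$$

Since $\Phi\to0$ and $V_0$ is isotropic, the right side of (6.18) tends to zero. Since $\rho\le\gamma\asymp\epsilon$, we obtain $|\alpha_0|=o(\sqrt\epsilon)$.

*2. Estimate of $\beta_0$.* Let $\psi'$ be a unit linear form on $V'$. Extend $\psi=\psi'(-\Phi,I)$ by zero on $\operatorname{ran}\Pi$, so that $\psi$ annihilates $\mathbb E$. The row $(\hat y_1,\hat y_2)=\psi\mathcal P^{-1}$ satisfies

$$\hat y_2Y=\psi',\qquad\hat y_1X+\hat y_2Z=-\psi'\Phi .$$

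Multiply the second identity by $z\mathcal R$, use (6.4), and take the mean. This yields

$$\psi'\beta_0=-\int z\hat y_2Y^0\Sigma . \tag{6.19}$$

In the original coordinates of $\mathbb C^{2N}$, write $\psi=(\psi_1,\psi_2)$ and $\psi\mathcal L^{-1}=(y_1,y_2)$. This row has no pole in $\operatorname{Im}\xi\ge0$, and

$$y_2L=\psi_1+i\rho\xi\psi_2,\qquad y_1=-\psi_2-i\xi y_2B_{dd}.$$

Thus $y_2^*$ is the Fourier transform on $\mathbb R_+$ of a decaying solution $w$ of the adjoint equation, and $y_1^*$ is that of $B_{dd}^*\partial w$. Comparing boundary terms gives, for all $(u,u')\in\mathbb C^{2N}$,

$$\psi(u,u')=\big(B_{dd}u'-L_1u,\ w(0)\big)-\big(B_{dd}u,\ \rho\partial w(0)\big). \tag{6.20}$$

By (6.14), (6.19) and Plancherel's theorem,

$$|\psi'\beta_0|\le C\big(\epsilon+\epsilon\|w\|_{L^2}+\rho\|w\|_{H^1}\big).$$

Every limit point of $\psi$ annihilates $V\oplus\operatorname{ran}\underline\Pi$. Testing (6.20) on the space (6.2) shows that $\rho\partial w(0)\to0$. Testing it on $V$ then shows that the limit points of $w(0)$ are $\underline A_d$-orthogonal to $V_0$, so they lie in $V_0$. Hence the right side of (6.18) for $w$ tends to zero, and $|\beta_0|=o(\sqrt\epsilon)$. This proves (6.17).

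**i)** Finally we prove part i). Let $m=1$, and suppose that $\mathbb E^\flat$ has a limit $E$. We must show that $k_r=k_l$.

Fix $t>0$ and $(p,\tau,\eta)=(\underline p,\underline\tau,\underline\eta)$, and let $\gamma=t\rho$. The pencil

$$\operatorname{diag}(I,\rho^{-1})\,\mathcal P\operatorname{diag}(I,\rho)=\begin{pmatrix}X&0\\Z/\rho&Y\end{pmatrix}$$

is smooth up to $\rho=0$. Call its value there $\mathcal P_t$. In the rest of the proof, $X$, $Y$ and the functions derived from them are evaluated at $\underline\theta$. By (6.10), the symbol associated with $\mathcal P_t$ is

$$\Sigma_t=|1-z|^2\,\mathsf l\mathsf r\,\big(t+\mathsf b(\xi)\big),\qquad\mathsf b=\frac{\mathsf l\underline B\mathsf r}{\mathsf l\mathsf r}\ge c(1+\xi^2).$$

So $\mathcal P_t$ is invertible on $\mathbb T$. Its outer space $E_t$ is within $O(\rho)$ of $\operatorname{diag}(I,\rho^{-1})\mathbb E^\flat$.

If $(v,v')\in E_t$, then $\mathbb E^\flat$ contains a vector $(v+O(\rho),O(\rho))$. If $(0,v')\in E_t$, then $\mathbb E^\flat$ contains a vector $(O(1),v'+O(\rho))$. Hence

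$$\operatorname{pr}_VE_t\subset E\cap V,\qquad E_t\cap V'\subset\operatorname{pr}_{V'}E .$$

Since $\dim E_t=\dim E$, both inclusions are equalities. Thus $\operatorname{pr}_VE_t$ and $E_t\cap V'$ do not depend on $t$.

The rational function $\mathsf b$ behaves like $b_\infty\xi^2$ at infinity, with $b_\infty>0$. For large $t$, $\Sigma_t$ therefore has a zero $z_t^+$ outside $\mathbb T$ and a zero $z_t^-$ inside, both tending to $1$. At these points $\mathcal P_t$ has a right null vector $(\mathcal R,*)$ and a left null vector $(*,\Lambda)$.

Let $\psi$ be a form on $V$ that annihilates $\operatorname{pr}_VE_t$. Then $\psi\mathcal R(z_t^+)=0$ for all large $t$, so $\psi\mathcal R\equiv0$. By (6.4), $(\psi,0)\mathcal P_t^{-1}=(\psi X^\dagger,0)$ has no pole in the disc. So $(\psi,0)$ annihilates the inner space as well as $E_t$, and $\psi=0$.

Let $(0,v')\in E_t$, and put $Y_1=\partial_zY$. A left null vector at $z_t^-$ annihilates $\mathcal P_t(z)E_t$ for all $z$. Thus $\Lambda(z_t^-)Y_1v'=0$ for all large $t$, and $\Lambda Y_1v'\equiv0$. By (6.4), the minus function $\hat U=(0,Y^\dagger Y_1v')$ makes $z^{-1}\mathcal P_t\hat U$ constant. Its value at infinity is $(0,v')$, which therefore also lies in the inner space. Hence $v'=0$.

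We have shown that $\dim E_t=\dim V$, so the inner space of $\mathcal P_t$ has dimension $\dim V'$. By (6.5), its dimension is $\dim V'+\operatorname{wind}\Sigma_t$. Therefore $\operatorname{wind}(\mathsf l\mathsf r)=\operatorname{wind}\Sigma_t=0$, and (6.12) gives $k_r=k_l$. $\square$
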